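\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma,round]{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\begin{center}
{\Large\sc Parallel Search among Many Alternatives:\\ Sharp Bounds on the Free Boundary}\\[.2in]
Claude. Autonomous unpublished manuscript\\[.3in]
{\sc Abstract}
\end{center}

A decision-maker watches the expected payoffs $x_1,\dots,x_d$ of $d$ alternatives evolve as independent Brownian motions, and pays $c$ per unit of time until she adopts one. The distance from the optimal stopping boundary to the diagonal is known to be logarithmic in $d$. We locate the entire boundary, in every dimension, between two explicit surfaces. Give alternative $i$ a weight proportional to $e^{2cx_i}$. It is never optimal to adopt an alternative that holds at most $1/2$ of the total weight. Without an outside option, it is always optimal to adopt one that holds at least $e/(1+e)$. Neither constant can be improved, and similar sharp bounds hold with an outside option. We then show that the distance to the diagonal is $(\log d)/(2c)$, and the value at the origin is $(\log d-1)/(2c)$, each up to a positive error of exact order $1/(c\sqrt{\log d})$.

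\vspace{.2in}
\noindent Keywords: \textit{Optimal Stopping, Obstacle Problem, Parallel Search, High Dimension}

\section{Introduction}

Consider a decision-maker (DM) who receives a costly stream of information about many alternatives at once, such as a shopper following reviews of a whole product category. She must decide how far ahead the best alternative has to be before she adopts it. With two alternatives and no outside option, the answer is a fixed lead. With many alternatives, each rival has some chance of overtaking the leader, and the question is how these chances add up.

We show that they add up exponentially, at a rate equal to twice the search cost $c$. In Section \ref{sec:location} we prove that, without an outside option, the threshold for adopting alternative $1$ lies between
\[
\frac1{2c}\log\sum_{j\ne1}e^{2cx_j}
\qquad\text{and}\qquad
\frac1{2c}\log\sum_{j\ne1}e^{2cx_j}+\frac1{2c}.
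\]
This holds for every number $d$ of alternatives and all expected payoffs $x_j$ of the rivals. We give corresponding bounds when there is an outside option, including bounds on the region where that option is taken.

Section \ref{sec:asymptotics} shows that the constants are optimal. The threshold approaches the lower end of the interval precisely when the effective number of rivals tends to infinity. In particular, the distance $r_d$ from the stopping boundary (the free boundary) to the diagonal satisfies
\[
\frac{1}{C\sqrt{\log d}}\ \le\ 2c\,r_d-\log d\ \le\ \frac{C}{\sqrt{\log d}}
\]
for large $d$, with $C$ universal. The same estimate holds with an outside option, uniformly along the nonnegative diagonal. Thus we obtain the leading constant, the absence of a $\log\log d$ term and of a constant term, and the exact order of the remainder. We do not identify a limiting coefficient for the remainder.

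The model is that of \citet{ke20}. They characterize the value function by an obstacle problem, prove that the free boundary is star-shaped, and show in their Propositions 5 and 6 that $r_d$ increases to infinity at most linearly. The closest earlier result is in the published version, \citet{ke22}, which shows that the distance from the diagonal to the free boundary is logarithmic in $d$. Search on a single alternative is studied by \citet{bra12}, and search on one alternative at a time by \citet{ke16}. \citet{bro97} study the geometry, including convexity, of the exercise regions of American options on several assets.

Stopping when a normalized exponential weight crosses a threshold is also the form of the multihypothesis test of \citet{bau94}, where the weights are posterior probabilities. See \citet{taj19} for optimal boundaries in a related model of choice. In our problem the weights are determined by the search cost.

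Several of our tools are borrowed. The logarithm of a sum of exponentials is a classical smoothing of the maximum (e.g., \citealt{nes05}). The use of It\^o's formula and Gaussian integration by parts to study the sum of the squared weights comes from the theory of disordered systems; see \citet{car02,car06}. Lowering the Laplacian of a barrier slightly in order to pay for a cutoff, as we do in Proposition \ref{prop:rivals}, follows Lemma 4 of \citet{ke20}. The main new ingredients are a subsolution of product form (Lemma \ref{lem:majority}) and matching estimates of the time during which two alternatives both carry substantial weight (Lemmas \ref{lem:upper} and \ref{lem:lower}).

Section \ref{sec:problem} sets up the problem, Section \ref{sec:location} contains the bounds valid in every dimension, and Section \ref{sec:asymptotics} contains the asymptotics. The longer proofs are in the Appendix.

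\section{The Problem and Preliminary Estimates}\label{sec:problem}

\subsection{Decision-Maker Problem}

Let $d\ge2$, let $B$ be a standard Brownian motion in $\R^d$, and put $X(t)=x+B(t)$. Write $\rho(x)=\max_i x_i$ and $g=\max\{\rho,0\}$. The value functions with and without the outside option are
\[
u_d(x)=\sup_\tau\E[g(X(\tau))-c\tau],\qquad
w_d(x)=\sup_\tau\E[\rho(X(\tau))-c\tau],
\]
where $\tau$ ranges over integrable stopping times. We drop the subscript $d$ when it is clear. The free boundaries are $\Gamma(u)=\partial\{u>g\}$ and $\Gamma(w)=\partial\{w>\rho\}$. By Jensen's inequality, replacing the outside option by an independent Brownian motion started at $0$ cannot lower the payoff of any $\tau$. Hence
\begin{equation}\label{eq:sandwich}
w_d(x)\le u_d(x)\le w_{d+1}(x,0).
\end{equation}

From its definition, $w$ is convex, symmetric and nondecreasing in each coordinate, and $w(x+a\one)=w(x)+a$, where $\one=(1,\dots,1)$. The function $w-x_1$ is therefore nonnegative, convex and nonincreasing in $x_1$. So the set where alternative $1$ is adopted is closed and convex, and has the form
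\[
\{w=x_1\}=\{x_1\ge b(x')\},\qquad x'=(x_2,\dots,x_d).
\]
Let $\beta_d=b(0)$, and let $r_d$ be the distance from the diagonal $\R\one$ to $\{w=\rho\}$. The point of $\{w=x_1\}$ nearest to the origin is unique, so its last $d-1$ coordinates are equal. It follows that
\begin{equation}\label{eq:rbeta}
r_d=\sqrt{1-1/d}\;\beta_d .
\end{equation}

\subsection{Weights and Comparison}

Define
\[
L=\frac1{2c}\log\sum_j e^{2cx_j},\qquad
y_i=\frac1{2c}\log\sum_{j\ne i}e^{2cx_j},\qquad
p_i=\frac{e^{2cx_i}}{\sum_j e^{2cx_j}} .
\]
We call $p_i$ the \emph{weight} of alternative $i$. Set also
\[
Q=\sum_j p_j^2,\quad Q_i=Q-p_i^2,\quad
q_i=\frac{Q_i}{(1-p_i)^2},\quad
I=\sum_{i\ne j}p_i^2p_j^2=\sum_jp_j^2Q_j .
\]
Double sums over $i\ne j$ run over ordered pairs. Neither $y_i$ nor $q_i$ depends on $x_i$. The number $1/q_i\in[1,d-1]$ is the \emph{effective number of rivals} of alternative $i$.

By Brownian scaling, the value at $x$ under cost $c$ is $1/(2c)$ times the value at $2cx$ under cost $1/2$. \emph{The propositions are stated for general $c$. In the lemmas and in all computations and proofs we take $c=1/2$.} The letter $C$ denotes positive universal constants, which may change from line to line.

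Let $s_i=x_i-y_i$ and $z_i=e^{s_i}=p_i/(1-p_i)$, and let $\ee_i$ be the $i$th coordinate vector. Differentiation gives
\begin{equation}\label{eq:calc}
\begin{gathered}
\nabla L=p,\qquad \Delta L=1-Q,\qquad
\nabla p_i=p_i(\ee_i-p),\qquad \Delta p_i=2p_i(Q-p_i),\\
\Delta [F(s_i)]=(1+q_i)F''(s_i)-(1-q_i)F'(s_i).
\end{gathered}
\end{equation}
Since $\log Q(x)=L(2x)-2L(x)$, we also have
\begin{equation}\label{eq:logQ}
|\nabla\log Q|^2\le8,\qquad \Delta\log Q\le4,
\end{equation}
and the same bounds hold for $\log q_i$.

Each test function below agrees, on the closure of the domain where it is used, with a $C^1$ function whose gradient is locally Lipschitz. Its gradient and Laplacian are bounded on that domain. It\^o's formula holds for such functions \citep[Section 2.10]{kry80}, so Dynkin's formula holds at integrable stopping times up to the exit time. Inequalities for Laplacians are meant almost everywhere.

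\begin{lemma}[Comparison]\label{lem:comparison}
Let $(v,G)$ be $(u,g)$ or $(w,\rho)$. Let $\Omega\subseteq\R^d$ be open, with exit time $\sigma$. Suppose that a test function $U$ satisfies $U\ge v$ on $\partial\Omega$, and that $U\ge G$ and $\Delta U\le1+J$ in $\Omega$, where $J\ge0$. Then
\[
v(x)\le U(x)+\frac12\E\int_0^\sigma J(X(t))\,dt\qquad\text{for }x\in\Omega.
\]
\end{lemma}

\begin{proof}
For an integrable $\tau$, the strong Markov property at $\sigma$ gives
$\E[G(X(\tau))-\tau/2]\le\E[U(X(\tau\wedge\sigma))-(\tau\wedge\sigma)/2]$.
Now apply Dynkin's formula.
\end{proof}

The function
\[
\phi(p)=\frac p{1-p}+\log(1-p)=\sum_{m\ge2}\Big(1-\frac1m\Big)p^m
\]
is used throughout. From $\phi'(p)=p/(1-p)^2$ and \eqref{eq:calc} we get
\begin{equation}\label{eq:phi}
\nabla[\phi(p_i)]=z_i^2(\ee_i-p),\qquad
\Delta[\phi(p_i)]=p_i^2+k_iQ_i,\qquad k_i:=z_i^2(3+2z_i).
\end{equation}
For $K\ge1$, let $\sigma_K=\inf\{t\ge0:\max_iz_i(X(t))\ge K\}$. Inside time integrals, functions are evaluated at $X(t)$.

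\begin{lemma}\label{lem:overlap}
For every starting point, $\sigma_K$ is integrable, and
\[
\E\int_0^{\sigma_K}Q\,dt\le2(K+1),\qquad
\E\Big(\int_0^{\sigma_K}Q\,dt\Big)^2\le8(K+1)^2 .
\]
\end{lemma}

\begin{proof}
The function $\Phi=\sum_i\phi(p_i)$ has $\Delta\Phi\ge Q$ by \eqref{eq:phi}. When all $z_i\le K$, we have $0\le\Phi\le\sum_iz_i=\sum_ip_i(1+z_i)\le K+1$. Dynkin's formula at $\sigma_K\wedge t$, with $t\to\infty$, gives the first bound. Integrability follows because $Q\ge1/d$. For the second bound, write the square as twice an integral over ordered pairs of times, and use the Markov property and the first bound.
\end{proof}

\section{Location of the Free Boundary}\label{sec:location}

We start with a sufficient condition for stopping. The barrier joins a translate of $L$ to the solution for two alternatives.

\begin{lemma}\label{lem:stop}
If $s_i\ge1$, then $w(x)=x_i$.
\end{lemma}

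\begin{proof}
At most one $s_i$ is positive. Define
\[
W=\begin{cases}
L-\log2+\frac14&\text{if }s_j\le0\text{ for all }j,\\
x_i+\frac14(1-s_i)_+^2&\text{if }s_i>0 .
\end{cases}
\]
Since $L=x_i+\log(1+e^{-s_i})$, the two expressions and their gradients agree at $s_i=0$. Thus $W$ is a test function. In the first region all weights are at most $1/2$, so $\rho\le L-\log2\le W$, and $\Delta W=1-Q\le1$. In the second region $\rho=x_i\le W$. There $\Delta W=0$ if $s_i>1$, while for $0<s_i<1$,
\[
\Delta W=\tfrac12(1+q_i)+\tfrac12(1-s_i)(1-q_i)\le1 .
\]
Lemma \ref{lem:comparison} with $\Omega=\R^d$ gives $w\le W$.
\end{proof}

For a necessary condition we evaluate a particular strategy. The \emph{majority rule} stops at $\sigma_1$, the first time some alternative holds at least half of the weight. Put
\[
A=\phi(1/2)=1-\log2,\qquad
\delta_i=\min\{\phi(p_i)/A,1\},\qquad h_i=1-\delta_i,
\]
and
\[
V=L-\log2-A\prod_ih_i .
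\]
Since $\delta_j\ge p_j^2$, we have
\begin{equation}\label{eq:product}
1-\prod_{j\ne i}h_j\ge1-e^{-Q_i}\ge Q_i/2 .
\end{equation}

\begin{lemma}[Payoff of the majority rule]\label{lem:majority}
For every $x\in\R^d$,
\[
w(x)\ge\E[\rho(X(\sigma_1))-\sigma_1/2]\ge V(x)+\frac1{50}\E\int_0^{\sigma_1}I\,dt .
\]
\end{lemma}

The proof is in the Appendix. To use the lemma, let $f(s)=e^s-1-s$ for $s\le0$ and $f(s)=0$ for $s\ge0$. Let $\bar\phi=\phi$ on $[0,1/2]$ and $\bar\phi(p)=1+\log p$ on $[1/2,1]$. Both functions have Lipschitz derivatives, and
\begin{equation}\label{eq:identity}
L-1+\bar\phi(p_i)=x_i+f(s_i).
\end{equation}
Consequently,
\begin{equation}\label{eq:V}
V=x_i+f(s_i)+Ah_i\Big(1-\prod_{j\ne i}h_j\Big)\qquad\text{when }s_i\le0 .
\end{equation}
We can now state the first main result.

\begin{proposition}[Location of the free boundary]\label{prop:location}
For all $d\ge2$, $c>0$ and $x\in\R^d$, the following hold.
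\begin{enumerate}
\item[(i)] Without the outside option, the adoption threshold satisfies
\[
y_1<b(x')\le y_1+\frac1{2c}.
\]
Moreover, $2c\,(b(x')-y_1)\ge q_1/192$.
\item[(ii)] With the outside option, $u(x)>x_i$ if $x_i\le y_i$, and $u(x)=x_i$ if
\[
x_i\ge\frac1{2c}\log\big(1+e^{2cy_i}\big)+\frac1{2c}.
\]
\item[(iii)] We have $u(x)=0$ if $L\le-1/(4c)$, and $u(x)>0$ if $L\ge1/(2c)$.
\item[(iv)] We have $L-1/(2c)<w\le L$.
\end{enumerate}
\end{proposition}

\begin{proof}
The upper bound in (i) is Lemma \ref{lem:stop}. For the lower bound, take $x_1=y_1-\eta$ with $\eta=q_1/96$. For $s_1\in[-1,0]$, the derivative of $\phi(p_1)$ with respect to $s_1$ is $z_1^2/(1+z_1)\ge1/12$. Hence $Ah_1\ge\eta/12$. Also $Q_1\ge q_1/4$ and $f(-\eta)\ge\eta^2/3$. Lemma \ref{lem:majority}, \eqref{eq:product} and \eqref{eq:V} give
\[
w(x)-x_1\ge\frac{\eta^2}3+\frac{\eta q_1}{96}=\frac43\eta^2 .
\]
In particular $x_1<b(x')$. On the other hand, $\E w(x+B(t))\le w(x)+t/2$ for all $x$ and $t$, so $\Delta w\le1$ in distributions. By convexity, $0\le\partial_{11}w\le1$, and so $w(x)-x_1\le\frac12(b(x')-x_1)^2$. Therefore $b(x')-x_1\ge3\eta/2$, that is, $b(x')-y_1\ge q_1/192$.

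Part (ii) follows from (i) and \eqref{eq:sandwich}. In (iv), the lower bound holds because $V>L-1$, and the upper bound is Lemma \ref{lem:comparison} with $U=L$.

The second claim of (iii) follows from (iv). For the first, let $\psi(r)=\frac12(r+\frac12)^2$ for $|r|\le\frac12$ and $\psi(r)=r_+$ otherwise. Then $\psi(L)\ge g$ and $\Delta[\psi(L)]=(1-Q)\psi'(L)+Q\psi''(L)\le1$. Hence $u\le\psi(L)$.
\end{proof}

In terms of weights, part (i) says that the DM keeps searching until the leader holds more than $1/2$ of the total, and has stopped by the time it holds $e/(1+e)\approx0.731$. By \eqref{eq:rbeta}, it also gives the explicit bounds
\[
\sqrt{1-1/d}\,\log(d-1)<2c\,r_d\le\sqrt{1-1/d}\,\big(1+\log(d-1)\big)\qquad(d\ge2).
\]

\section{Asymptotics}\label{sec:asymptotics}

We now determine where the threshold lies in the interval of Proposition \ref{prop:location} when there are many rivals. We treat general states first, and then the diagonal.

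\subsection{Many Rivals}

The next lemma, proved in the Appendix, complements Lemma \ref{lem:majority}.

\begin{lemma}[Upper bound of the value]\label{lem:upper}
There is a universal constant $C_1$ such that, if $\ell\ge1$ and $p_j(x)\le e^{-\ell}$ for all $j\ne1$, then
\[
w(x)\le x_1+f(s_1)+\frac{C_1}{\sqrt\ell}.
\]
\end{lemma}

By Lemma \ref{lem:majority} and \eqref{eq:V}, the majority rule earns at least $x_1+f(s_1)$. At such states it is therefore optimal up to $C_1/\sqrt\ell$. A local barrier transfers this estimate to the free boundary with no loss in the rate.

\begin{proposition}[Threshold against many rivals]\label{prop:rivals}
For all $d\ge2$, $c>0$ and $x'\in\R^{d-1}$,
\[
\frac{q_1}{192}\le2c\,\big(b(x')-y_1\big)\le\frac{C}{\sqrt{1+\log(1/q_1)}} .
\]
Thus, along any sequence of dimensions and states, $2c\,(b(x')-y_1)\to0$ if and only if the effective number of rivals tends to infinity.
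\end{proposition}

\begin{proof}
Only the upper bound remains to be shown. Let $q^*$ be the value of $q_1$ at the given $x'$. Define $\ell$ by $e^{-2\ell}=eq^*$. By Proposition \ref{prop:location}(i), we may assume that $\ell\ge1$ is so large that $\epsilon:=C_1/\sqrt\ell$ satisfies $e^{-2\ell}\le\epsilon\le1/50$. Consider
\[
\Omega=\{s_1>-1,\ q_1<eq^*\},\qquad
U=x_1+(1-25\epsilon)f(s_1-60\epsilon)+\epsilon\chi^2,
\]
where $\chi=(\log(q_1/q^*))_+$.

On $\overline\Omega$ we have $q_1\le\epsilon$ and $0\le\chi\le1$. By \eqref{eq:logQ}, $\Delta(\chi^2)\le24$. By \eqref{eq:calc}, the Laplacian of $f(s_1-60\epsilon)$ is $1+q_1(2e^{s_1-60\epsilon}-1)\le1+\epsilon$ for $s_1<60\epsilon$, and is zero for $s_1>60\epsilon$. Therefore
\[
\Delta U\le(1-25\epsilon)(1+\epsilon)+24\epsilon\le1 .
\]
For $j\ne1$ we have $e^{x_j-x_1}\le\sqrt{q_1}\,e^{-s_1}\le e\sqrt\epsilon<1$. So $U\ge x_1=\rho$ in $\Omega$.

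It remains to check the boundary values. On $\overline\Omega$ we have $p_j\le\sqrt{q_1}\le e^{-\ell}$ for $j\ne1$, so Lemma \ref{lem:upper} gives $w\le x_1+f(s_1)+\epsilon$. Since $f$ is convex and $f(0)=0$, for $s\ge-1$ we have
\[
(1-25\epsilon)f(s-60\epsilon)\ge(1-25\epsilon)(1+60\epsilon)f(s)\ge(1+5\epsilon)f(s).
\]
Hence $U\ge w$ where $\chi=1$. The same holds where $s_1=-1$, because $5f(-1)=5/e>1$.

Lemma \ref{lem:comparison} now gives $w\le U$ in $\Omega$. At the point $(y_1+60\epsilon,x')\in\Omega$ we have $U=x_1$. Thus $b(x')\le y_1+60\epsilon$.
\end{proof}

\begin{corollary}[Optimality of the constants]\label{cor:sharp}
Each of the four parts of Proposition \ref{prop:location} contains two thresholds or bounds. None of these eight can be improved by $\eta/c$ with $\eta>0$ independent of $d$ and $x$. In particular, the weights $1/2$ and $e/(1+e)$ are best possible.
\end{corollary}

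The proof is in the Appendix. The two ends of the interval for $b$ have a simple meaning. Given the aggregate $y_1$, a single strong rival makes the DM as reluctant as possible to adopt the leader, and a crowd of weak rivals makes her as willing as possible.

\subsection{Distance to the Diagonal}

The following lemma, also proved in the Appendix, shows that the error term of Lemma \ref{lem:upper} is attained. It allows for an initial period during which the DM may not stop.

\begin{lemma}[Lower bound of the value]\label{lem:lower}
Let $\ell=\log n$ and $T=\ell/8$, and let $B$ be $n$-dimensional. For all large $n$,
\[
w_n(0)\ge v_n:=\E[w_n(B(T))]-\frac T2\ge\ell-1+\frac1{C\sqrt\ell}.
\]
\end{lemma}

For the problem with the outside option, let $R_d(a)$ be the distance from $a\one$ to $\Gamma(u_d)$. Our second main result is the following.

\begin{proposition}[Distance to the diagonal]\label{prop:diagonal}
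There are universal constants $C$ and $d_0$ such that, for all $d\ge d_0$, $c>0$ and $a\ge0$, each of the numbers
\[
2c\,r_d-\log d,\quad 2c\,R_d(a)-\log d,\quad
2c\,w_d(0)-\log d+1,\quad 2c\,u_d(0)-\log d+1
\]
lies in the interval
\[
\Big[\frac1{C\sqrt{\log d}},\ \frac C{\sqrt{\log d}}\Big].
\]
\end{proposition}

\begin{proof}
The claim for $w_d(0)$ follows from Lemmas \ref{lem:upper} and \ref{lem:lower} and \eqref{eq:identity}. The claim for $u_d(0)$ then follows from \eqref{eq:sandwich}.

Let $n=d-1$ and $\ell=\log n$. Proposition \ref{prop:rivals} gives $\beta_d\le\ell+C/\sqrt\ell$. For a lower bound, put $\eta=1/\ell$ and $T=\ell/8$, and start from $x_1=v_n+1-\eta$ and $x'=0$. Let $H$ be the first time at which $B_1(t)-t/2=\eta$. If $H\le T$, adopt alternative $1$ at time $H$, for a net payoff of $v_n+1$. Otherwise, from time $T$ on, follow a nearly optimal rule for the $n$ rivals alone. By independence,
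\[
w_d(x_1,0)\ge v_n+\PP(H\le T).
\]
We have $\PP(H<\infty)=e^{-\eta}$. By the Markov property at $T$,
\[
\PP(T<H<\infty)\le\E\min\{1,e^{B_1(T)-T/2}\}\le\E e^{(B_1(T)-T/2)/2}=e^{-T/8}.
\]
Hence $w_d(x_1,0)-x_1\ge e^{-\eta}-1+\eta-e^{-\ell/64}$, which is positive for large $n$. It follows that
\[
\beta_d\ge v_n+1-1/\ell\ge\ell+\frac1{C\sqrt\ell}.
\]
With \eqref{eq:rbeta}, this proves the claim for $r_d$.

To finish, we show that $r_d\le R_d(a)\le\beta_{d+1}$ for large $d$. By Proposition \ref{prop:location}(ii), $a\one\in\{u>g\}$, so $R_d(a)$ is the distance from $a\one$ to $\{u=g\}$. By \eqref{eq:sandwich}, monotonicity and $a\ge0$,
\begin{equation}\label{eq:contact}
u_d(a\one+\beta_{d+1}\ee_1)\le w_{d+1}(a+\beta_{d+1},a,\dots,a)=a+\beta_{d+1}.
\end{equation}
So $R_d(a)\le\beta_{d+1}$. Next, $\{u=x_i\}\subseteq\{w=x_i\}$, and the latter set is at distance $r_d$ from $a\one$. Finally, on $\{u=0\}$ we have $L<1$, so by Jensen's inequality the average of the coordinates is less than $1-\log d$. This set is thus at distance at least $\sqrt d\,(\log d-1)$ from $a\one$, which exceeds $r_d$ for large $d$.
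\end{proof}

In words, when there are many equally attractive rivals, doubling their number raises the lead required for adoption by $(\log2)/(2c)$, up to a vanishing error. The required lead exceeds the value of searching among the rivals alone by $1/(2c)$, again up to a vanishing error.

\appendix
\section*{Appendix}

\section*{Proof of Lemma \ref{lem:majority}:}

Let $D=\{\max_ip_i<1/2\}$. Outside $D$ we have $\sigma_1=0$ and $V=L-\log2\le\rho$, with equality on $\partial D$. By Lemma \ref{lem:overlap} and Dynkin's formula, it suffices to show that
\begin{equation}\label{eq:sub}
\Delta V\ge1+I/25\qquad\text{in }D.
\end{equation}
The set $D$ is empty if $d=2$. So let $d\ge3$, fix $x\in D$, and order the weights as $p_1\ge p_2\ge\dots\ge p_d$. Write $\Pi=\prod_jh_j$, $\Pi_i=\Pi/h_i$ and $a_i=z_i^2/h_i$. For $i\ne j$ we have $(\ee_i-p)\cdot(\ee_j-p)=Q-p_i-p_j$. Thus \eqref{eq:phi} gives
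\[
\Delta V-1=G_1+G_2-N,
\]
where
\[
G_1=\sum_{i\ne j}p_i^2k_j\Pi_j,\qquad
G_2=\frac\Pi A\sum_{i\ne j}a_ia_j(p_i+p_j-Q),\qquad
N=\sum_ip_i^2(1-\Pi_i).
\]
Let $\gamma=6A-3/4$, so that $\gamma>1.09$. We will prove that
\begin{equation}\label{eq:two}
G_1\ge\gamma(N-Q\delta_1\delta_2),\qquad G_2\ge\gamma Q\delta_1\delta_2 .
\end{equation}
Since $N\ge I/2$ by \eqref{eq:product}, these inequalities imply \eqref{eq:sub}.

\medskip\noindent\emph{Step 1: elementary bounds.}
In $D$ we have $0<z_j<1$ and $A\delta_j=z_j-\log(1+z_j)$. This expression is convex in $z_j$, so $\delta_j\le z_j$. The inequality $\log(1+z)\ge2z/(2+z)$ gives
\begin{equation}\label{eq:z}
z_j^2\ge A(2+z_j)\delta_j .
\end{equation}
Therefore $k_j\ge A(2+z_j)(3+2z_j)\delta_j\ge6A\delta_j(1+\delta_j)$.

Let $P=\prod_{j\ge3}h_j$ and $\Sigma=\sum_{j\ge3}\delta_j$. Since $\sum_{j\ge3}p_j\le1-2p_3$,
\[
1-P\le\Sigma\le\frac1{2A}\sum_{j\ge3}z_j^2
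\le\frac{p_3(1-2p_3)}{2A(1-p_3)^2}=\frac{z_3(1-z_3)}{2A}\le\frac1{8A}.
\]
We conclude that
\begin{equation}\label{eq:P}
6AP\ge\gamma,\qquad Pk_j\ge\gamma\delta_j(1+\delta_j).
\end{equation}

\medskip\noindent\emph{Step 2: the term $G_1$.}
Put $\theta_1=h_2$, $\theta_2=h_1$, and $\theta_j=h_1h_2$ for $j\ge3$. Then $\Pi_j\ge P\theta_j$, so by \eqref{eq:P},
\[
G_1/\gamma\ge\sum_{i\ne j}p_i^2\delta_j\theta_j+\sum_{j\le2<i}p_i^2\delta_j^2\theta_j .
\]
The ratio $\phi(p)/p^2$ is increasing, so $p_i^2\delta_j\ge p_j^2\delta_i$ for $j\le2<i$. The last sum is thus at least $(p_1^2\delta_1h_2+p_2^2\delta_2h_1)\Sigma$. Collecting terms, we get $G_1/\gamma\ge\sum_ip_i^2m_i$, where
\begin{align*}
m_1&=\delta_2h_1+h_2\Sigma,\qquad m_2=\delta_1h_2+h_1\Sigma,\\
m_i&=\delta_1h_2+\delta_2h_1+h_1h_2(\Sigma-\delta_i)\qquad(i\ge3).
\end{align*}
Now $1-\Pi_1=1-h_2P\le\delta_2+h_2\Sigma=m_1+\delta_1\delta_2$, and likewise for the index $2$. For $i\ge3$,
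\[
1-\Pi_i\le1-h_1h_2+h_1h_2(\Sigma-\delta_i)=m_i+\delta_1\delta_2 .
\]
Multiplying by $p_i^2$ and summing proves the first inequality in \eqref{eq:two}.

\medskip\noindent\emph{Step 3: the term $G_2$.}
The ratio $a_j/p_j$ is an increasing function of $p_j$. For fixed $i$, Chebyshev's sum inequality with the weights $(p_j)_{j\ne i}$ gives
\[
(1-p_i)\sum_{j:\,j\ne i}a_jp_j\ge Q_i\sum_{j:\,j\ne i}a_j .
\]
Since $p_i+p_j-Q=p_i(1-p_i+p_j)+[(1-p_i)p_j-Q_i]$, it follows that
\[
G_2\ge\frac\Pi A\sum_{i\ne j}a_ia_j\,p_i(1-p_i+p_j).
\]
All terms on the right are positive. Keep only $(i,j)=(1,2)$ and $(2,1)$, and use $p_2\le p_1$, \eqref{eq:z} and \eqref{eq:P}. This yields
\begin{align*}
G_2&\ge\frac PA\,z_1^2z_2^2\,\big[p_1(1-p_1)+p_2(1+p_1)\big]\\
&\ge\gamma\delta_1\delta_2\,\frac{2+z_1}3\big[p_1(1-p_1)+p_2(1+p_1)\big].
\end{align*}
As $Q\le p_1^2+p_2(1-p_1)$, it remains to check that
\[
\frac{2+z_1}3\big[p_1(1-p_1)+p_2(1+p_1)\big]\ge p_1^2+p_2(1-p_1).
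\]
Both sides are affine in $p_2\in[0,p_1]$. At $p_2=0$ the inequality reads $(2+z_1)/3\ge z_1$, and at $p_2=p_1$ it reads $2(2+z_1)/3\ge1$. Both hold, and \eqref{eq:two} is proved. \qed

\section*{Proof of Lemma \ref{lem:upper}:}

Let
\[
\Omega=\{p_i<9(1-p_i-p_j)\text{ for all }i\ne j\},
\]
and let $\sigma$ be the exit time from $\Omega$, with $\sigma=0$ if $x\notin\Omega$.

\medskip\noindent\emph{Step 1: reduction to an integral of $I$.}
Put $U_0=L-1+\sum_i\bar\phi(p_i)$. By \eqref{eq:identity}, $U_0\ge\rho$. Note that $k_j\le20p_j^2$ when $p_j\le1/2$. If all weights are below $1/2$, then $\Delta U_0=1+\sum_jk_jQ_j$. If $p_i>1/2$, then $U_0=x_i+\sum_{j\ne i}\phi(p_j)$, so $\Delta U_0=\sum_{j\ne i}(p_j^2+k_jQ_j)$. In both cases $\Delta U_0\le1+20I$.

Outside $\Omega$ there are $i\ne j$ with $p_i+p_j\ge0.9$. If one of these two weights is at least $3/4$, then $w=\rho\le U_0$ by Lemma \ref{lem:stop}. Otherwise both are at least $0.15$, so $I\ge10^{-3}$, while $w\le L\le U_0+1$. Thus $w\le U_0+1000I$ outside $\Omega$.

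For $i\ne j$,
\[
\Delta(p_i^2p_j^2)=p_i^2p_j^2\big(|2\ee_i+2\ee_j-4p|^2-4(1-Q)\big)\le24p_i^2p_j^2,
\]
so $\Delta I\le24I$. Applying Lemma \ref{lem:comparison} to $U_0+1000I$, we obtain, for every $x$,
\[
w(x)\le U_0(x)+1000I(x)+C\,\E\int_0^\sigma I\,dt .
\]
At the given starting point, both $I$ and $\sum_{j\ne1}\phi(p_j)$ are at most $2Q_1\le2e^{-\ell}$. By \eqref{eq:identity}, it is enough to prove that
\begin{equation}\label{eq:I}
\E\int_0^\sigma I\,dt\le C/\sqrt\ell .
\end{equation}

\medskip\noindent\emph{Step 2: early times.}
By \eqref{eq:calc}, $\Delta(p_j^2)\le8p_j^2$. Hence
\begin{equation}\label{eq:early}
\E[p_j(X(t))^2]\le e^{4t}p_j(x)^2 .
\end{equation}
Since $I\le2Q_1$, we get $\E\int_0^{\ell/8}I\,dt\le e^{-\ell/2}$.

\medskip\noindent\emph{Step 3: integration by parts.}
Fix $t>0$ and $j$. Let $\mathcal E_j$ be the event that, throughout $[0,t]$,
\[
e^{X_j}<9\sum_{m\ne j}e^{X_m}
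\qquad\text{and}\qquad
e^{X_i}<9\sum_{m\ne i,j}e^{X_m}\quad\text{for all }i\ne j .
\]
Then $\{\sigma>t\}\subseteq\mathcal E_j\subseteq\{\sigma_9>t\}$. Only the first condition involves $X_j$. Therefore the functional $F_j=Q_j(X(t))1_{\mathcal E_j}$ does not increase when the path of $B_j$ is raised.

Shift $B_j(r)$ by $\eta r/t$ for $r\le t$, where $\eta\ge0$. The Cameron--Martin formula and the monotonicity of $F_j$ give
\[
\E\big[p_j(X(t))F_j\,e^{\eta B_j(t)/t-\eta^2/(2t)}\big]\le\E\big[p_j(X(t)+\eta\ee_j)F_j\big],
\]
with equality at $\eta=0$. Comparing right derivatives at $\eta=0$, and using $\partial_jp_j=p_j(1-p_j)$, we find
\[
\E[p_j^2F_j]\le\E\big[p_j(1-B_j(t)/t)F_j\big].
\]
Summing over $j$ yields
\begin{equation}\label{eq:ibp}
\E[I(X(t));\sigma>t]\le
\E\Big[Q\sum_jp_j\Big(1-\frac{B_j(t)}t\Big)_+;\ \sigma_9>t\Big],
\end{equation}
where $p_j$ and $Q$ are evaluated at $X(t)$.

\medskip\noindent\emph{Step 4: late times.}
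Let $\epsilon=\ell^{-1/2}$, and consider the positive martingales
\[
S_t=\sum_jp_j(x)e^{B_j(t)-t/2},\qquad
M_t=\sum_jp_j(x)e^{(1-\epsilon)B_j(t)-(1-\epsilon)^2t/2},
\]
both started at $1$. They satisfy
\[
\sum_jp_j(X(t))\,e^{\epsilon(t-B_j(t))}=e^{\epsilon^2t/2}M_t/S_t .
\]
By Jensen's inequality and $e^{r_+}\le1+e^r$,
\[
\epsilon\sum_jp_j(X(t))\,(t-B_j(t))_+\le\frac{\epsilon^2t}2+\log(1+M_t/S_t).
\]
Set $Y=\sup_{t\le\sigma_9}\log(1+M_t/S_t)$. For $\ell/8\le t<\sigma_9$, the sum in \eqref{eq:ibp} is then at most $\epsilon(\frac12+8Y)$. Hence
\begin{equation}\label{eq:late}
\int_{\ell/8}^\infty\E[I(X(t));\sigma>t]\,dt
\le\epsilon\,\E\Big[\big(\tfrac12+8Y\big)\int_0^{\sigma_9}Q\,dt\Big].
\end{equation}
Now
\[
Y\le\log2+\sup_{t\ge0}\log M_t+\sup_{t\le\sigma_9}|\log S_t| .
\]
The first supremum is nonnegative, and exceeds $r$ with probability at most $e^{-r}$. For the second, It\^o's formula gives
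\[
\log S_t=\int_0^tp\cdot dB-\frac12\int_0^tQ\,dr,
\]
and the stochastic integral has quadratic variation $\int_0^tQ\,dr$. Doob's inequality and Lemma \ref{lem:overlap} therefore show that $\E Y^2\le C$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:overlap} again, the right side of \eqref{eq:late} is at most $C\epsilon$. Together with Step 2, this proves \eqref{eq:I}. \qed

\section*{Proof of Corollary \ref{cor:sharp}:}

We use the two explicit solutions recorded in \citet{ke20}. For one alternative and the outside option, the value is the function $\psi$ from the proof of Proposition \ref{prop:location}. For two alternatives without the outside option, it is $w_2=\rho+\frac14(1-|x_1-x_2|)_+^2$.

We have $u_d\ge w_d\ge w_2(x_1,x_2)>x_1$ whenever $x_1-x_2<1$. Letting $x_2\to\infty$ with $x_3,\dots,x_d$ fixed shows that the upper thresholds in (i) and (ii) cannot be lowered. By Proposition \ref{prop:rivals}, $\beta_d-\log d\to0$. Together with \eqref{eq:contact}, this shows that the lower thresholds cannot be raised.

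In (iv), $0\le L-w\le L-x_1\to0$ as $x_1\to\infty$, and $w_d(0)-\log d\to-1$ by Lemma \ref{lem:upper}. In (iii), $u_d\ge\psi(x_1)>0$ for $x_1>-1/2$, and $L\to x_1$ as the other coordinates tend to $-\infty$. So the first constant in (iii) is optimal.

For the second constant in (iii), fix $\eta\in(0,1)$. We show that $u_d$ vanishes at $x^*=(1-2\eta-\log d)\one$ for large $d$. Note that $L(x^*)=1-2\eta$. Choose $m\ge2$ so large that
\[
\log(1+e^m)-1+\phi(e^{-m})+C_1/\sqrt m\le m-1+\eta .
\]
Since $m-1+\eta<m-(1-2\eta)$, there is a smooth nondecreasing $F$ that vanishes on $(-\infty,1-2\eta]$ and has $F(m)\ge m-1+\eta$, $\sup F'<1$ and $\sup|F''|<\infty$. Consider
\[
\Omega=\{L<m,\ Q<d^{-1/2}\},\qquad
U=F(L)+2(m+1)\frac{\log(dQ)}{\log d}.
\]
Let $d$ be large. In $\Omega$ we have $x_i\le m-\frac14\log d<0$, so $U\ge0=g$. By \eqref{eq:calc} and \eqref{eq:logQ},
\[
\Delta U\le\sup F'+d^{-1/2}\sup|F''|+\frac{8(m+1)}{\log d}\le1\qquad\text{in }\Omega.
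\]
On the part of $\partial\Omega$ where $Q=d^{-1/2}$, \eqref{eq:sandwich} and (iv) give $u\le\log(1+e^m)\le m+1\le U$. On the part where $L=m$, all weights of $(x,0)\in\R^{d+1}$ are at most $e^{-m}$. There \eqref{eq:sandwich}, \eqref{eq:identity} and Lemma \ref{lem:upper} give $u\le m-1+\eta\le U$. By Lemma \ref{lem:comparison}, $u(x^*)\le U(x^*)=0$. \qed

\section*{Proof of Lemma \ref{lem:lower}:}

The inequality $w_n(0)\ge v_n$ holds because the DM may wait until time $T$. By \eqref{eq:calc} and \eqref{eq:early},
\[
\E L(B(T))-\frac T2=\ell-\frac12\int_0^T\E Q(B(t))\,dt\ge\ell-n^{-1/2}.
\]
Apply Lemma \ref{lem:majority} at the point $B(T)$, and use $V\ge L-1$ and the Markov property. This gives
\[
v_n\ge\ell-1-n^{-1/2}+\frac1{50}\int_T^\infty\E[I(B(t));\sigma_1>t]\,dt .
\]
Put $t_*=2\ell-64\sqrt\ell$. It suffices to prove that, for large $n$,
\begin{equation}\label{eq:window}
\E[I(B(t));\sigma_1>t]\ge\frac1{C\ell}\qquad\text{for }t_*-\sqrt\ell\le t\le t_* .
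\end{equation}

Let $Z_i(t)=n^{-1}e^{B_i(t)-t/2}$, so that $p_i=Z_i/\sum_jZ_j$. Let $H_i$ be the time at which $Z_i$ first reaches $1/4$. Let $\widetilde\PP$ be the measure with density $nZ_1(t_*)$. Under $\widetilde\PP$, we have $\log Z_1(t)=-\ell+t/2+\widetilde B(t)$ for $t\le t_*$, where $\widetilde B$ is a Brownian motion. Since $-\ell+t/2\le-32\sqrt\ell$ on this interval, optional stopping and Kolmogorov's inequality give
\[
n\E[Z_1(t_*\wedge H_1)^2]=\widetilde\E[Z_1(t_*\wedge H_1)]
\le e^{-16\sqrt\ell}+\widetilde\PP\Big(\sup_{t\le t_*}\widetilde B(t)\ge16\sqrt\ell\Big)\le\frac1{64}.
\]

This bound has two consequences. By Markov's inequality, the probability that some $H_i\le t_*$ is at most $1/4$. By Kolmogorov's inequality, the martingale $\sum_{i\ge3}Z_i(t\wedge H_i)$ moves $1/4$ away from its initial value $1-2/n$ by time $t_*$ with probability at most $1/4$. So the event
\[
\mathcal G=\Big\{H_i>t_*\text{ for all }i\ge3,\quad
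\tfrac12\le\sum_{i\ge3}Z_i\le\tfrac32\text{ on }[0,t_*]\Big\}
\]
has probability at least $1/2$. It is independent of $(B_1,B_2)$.

Fix $t$ as in \eqref{eq:window}. On $\mathcal G\cap\{H_1>t,H_2>t\}$, every $Z_i$ stays below $1/4$ and $\sum_iZ_i$ stays in $[1/2,2]$ up to time $t$. Hence $\sigma_1>t$ and $p_i\ge Z_i/2$ on this event. By symmetry and independence,
\begin{equation}\label{eq:pair}
\E[I(B(t));\sigma_1>t]\ge\frac{n(n-1)}{32}\big(\E[Z_1(t)^2;H_1>t]\big)^2
\ge\frac1{64}\big(\widetilde\E[Z_1(t);H_1>t]\big)^2 .
\end{equation}

Under $\widetilde\PP$, the variable $\log Z_1(t)$ is normal, with variance in $[\ell,2\ell]$ and mean in $[-33\sqrt\ell,-32\sqrt\ell]$. So it lies in $[-3,-2]$ with probability at least $1/(C\sqrt\ell)$. Given that it equals $\xi\in[-3,-2]$, the path of $\log Z_1$ is a Brownian bridge from $-\ell$ to $\xi$. This bridge stays below $-\log4$ with probability
\[
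1-\exp\Big(-\frac{2(\ell-\log4)(-\xi-\log4)}t\Big)\ge\frac1C .
\]
Thus $\widetilde\E[Z_1(t);H_1>t]\ge1/(C\sqrt\ell)$. Inserting this in \eqref{eq:pair} proves \eqref{eq:window}. \qed

\begin{thebibliography}{99}

\bibitem[Baum and Veeravalli(1994)]{bau94}
C.~W. Baum and V.~V. Veeravalli.
A sequential procedure for multihypothesis testing.
\emph{IEEE Transactions on Information Theory}, 40(6):1994--2007, 1994.

\bibitem[Branco et~al.(2012)]{bra12}
F.~Branco, M.~Sun, and J.~M. Villas-Boas.
Optimal search for product information.
\emph{Management Science}, 58(11):2037--2056, 2012.

\bibitem[Broadie and Detemple(1997)]{bro97}
M.~Broadie and J.~Detemple.
The valuation of American options on multiple assets.
\emph{Mathematical Finance}, 7(3):241--286, 1997.

\bibitem[Carmona and Hu(2002)]{car02}
P.~Carmona and Y.~Hu.
On the partition function of a directed polymer in a Gaussian random environment.
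\emph{Probability Theory and Related Fields}, 124(3):431--457, 2002.

\bibitem[Carmona and Hu(2006)]{car06}
P.~Carmona and Y.~Hu.
Strong disorder implies strong localization for directed polymers in a random environment.
\emph{ALEA}, 2:217--229, 2006.

\bibitem[Ke et~al.(2016)]{ke16}
T.~T. Ke, Z.-J.~M. Shen, and J.~M. Villas-Boas.
Search for information on multiple products.
\emph{Management Science}, 62(12):3576--3603, 2016.

\bibitem[Ke et~al.(2020)]{ke20}
T.~T. Ke, W.~Tang, J.~M. Villas-Boas, and Y.~Zhang.
Parallel search for information.
arXiv:1905.06485, version of April 2020.

\bibitem[Ke et~al.(2022)]{ke22}
T.~T. Ke, W.~Tang, J.~M. Villas-Boas, and Y.~P. Zhang.
Parallel search for information in continuous time: optimal stopping and geometry of the PDE.
\emph{Applied Mathematics \& Optimization}, 85, 2022.

\bibitem[Krylov(1980)]{kry80}
N.~V. Krylov.
\emph{Controlled Diffusion Processes}. Springer, 1980.

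\bibitem[Nesterov(2005)]{nes05}
Y.~Nesterov.
Smooth minimization of non-smooth functions.
\emph{Mathematical Programming}, 103(1):127--152, 2005.

\bibitem[Tajima et~al.(2019)]{taj19}
S.~Tajima, J.~Drugowitsch, N.~Patel, and A.~Pouget.
Optimal policy for multi-alternative decisions.
\emph{Nature Neuroscience}, 22(9):1503--1511, 2019.

\end{thebibliography}
\end{document}
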